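\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\vb}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\Rev}{{\sf Rev}}
\newcommand{\STB}{\Rev_{STB}}
\newcommand{\bulk}{{\sf bulk}}
\newcommand{\edge}{{\sf edge}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Prior-free Dynamic Mechanism Design Without Foresight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the repeated sale of an item to $k$ bidders with adversarial values, who can leave at any time and can never pay more in a round than the value they receive. The benchmark is the revenue from ``selling the business'', which is the second highest total value. Braverman, Schneider and Weinberg obtained a $1/(ek)$ fraction of this benchmark from bidders who know only their total value in advance. Their constant-competitive mechanism needs bidders who know all of their future values, and they asked whether this can be avoided.

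We determine, up to constant factors, what truthful mechanisms achieve without such foresight. If each round's value is learned only after the item is allocated, the optimal competitive ratio is $\Theta(1/\sqrt{\log k})$. If in addition the seller's final reimbursements must be small, it is $\Theta(\log\log k/\log k)$. If each value is learned just before the item is allocated, a constant ratio is attainable in dominant strategies and with small reimbursements.
\end{abstract}

\section{Introduction}

The reason to design dynamic mechanisms for adversarial valuations is that real valuations are hard to predict. They are hard to predict for the bidders as well as for the seller. A firm may know what a year of access to a resource is worth without knowing on which days it will need it. A robust mechanism should not ask it for a schedule.

We work in the model of Braverman, Schneider and Weinberg~\cite{BSW21}. There are $k$ additive bidders and $T$ rounds, and bidder $i$ has an adversarially chosen value $v_{i,t}$ for the item of round $t$. A seller who could charge up front would auction the whole stream and earn $\STB$, the second highest of the totals $V_i=\sum_t v_{i,t}$. \emph{Limited liability} rules this out: a bidder can pay only out of the value she receives in the current round, and she may leave instead of paying.\\

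\noindent\textbf{Foresight.} Two kinds of mechanism are given in~\cite{BSW21}. The first is truthful, and it allocates using only the reported totals and what has happened in past rounds. We call mechanisms that allocate in this way \emph{blind}. Its competitive ratio is $1/(ek)$. The second has a constant ratio in undominated strategies, but each bidder must know all $T$ of her values at the start. Whether this requirement can be removed was left open~\cite[Section 4.2.1]{BSW21}. This leads to our main question:

\begin{quote}
\emph{How much of $\STB$ can a truthful mechanism collect from $k$ bidders who know their total value, but not when it will arrive?}
\end{quote}

For blind mechanisms, the results of~\cite{BSW21} place the answer between $1/(ek)$ and $2/e$.

\subsection{Main results and techniques}

Our main result determines the answer up to an absolute constant.

\begin{theorem}[Informal Restatement of Theorems \ref{thm:mech} and \ref{thm:ub}]\label{thm:i1}
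The optimal competitive ratio of a truthful blind mechanism for $k$ bidders is $\Theta(1/\sqrt{\log k})$.
\end{theorem}

So the known guarantee can be improved exponentially, but no constant ratio is possible. The impossibility holds for randomized mechanisms, and even if the bidders' value sequences are drawn independently from one distribution known to the seller.

The model lets the seller reimburse bidders after the last round, and our optimal mechanism relies on this heavily. In~\cite{BSW21}, large reimbursements could be removed at the cost of a constant factor. For blind mechanisms they cannot, and we determine the cost.

\begin{theorem}[Informal Restatement of Theorems \ref{thm:smallmech} and \ref{thm:smallub}]\label{thm:i2}
With reimbursements of size $O(1)$, the optimal competitive ratio of a truthful blind mechanism is $\Theta(\log\log k/\log k)$. Reimbursements of size $o(T)$ do no better.
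\end{theorem}

Both losses disappear if bidders can bid on the current item. The obstacle identified in~\cite{BSW21} is that dynamic bidding lets bidders punish one another with grim trigger strategies. We avoid it by letting influence among the bidders flow in only one direction.

\begin{theorem}[Informal Restatement of Theorem \ref{thm:online}]
If each bidder learns $v_{i,t}$ at the start of round $t$, there is a $(1/32)$-competitive dominant-strategy mechanism for every $k$, with reimbursements of size $O(1)$.
\end{theorem}

We have not optimized any constants. The impossibility results concern exact truthfulness. They do not cover approximate equilibria or implementation in undominated strategies.\\

\noindent\textbf{Technical Overview: Two Ways to Charge.} Suppose that we have an estimate $A$ of the benchmark. We allocate by exponential weights, multiplying a bidder's weight by $e$ for each $m\approx A/\log k$ units of value that she proves by paying. This creates welfare $\Omega(A)$. It is truthful if all payments are returned at the end, so the problem is to keep some of them.

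We fix a threshold $L$ and look at each bidder's remaining value, which her reported total reveals. While it exceeds $L$, she is willing to buy permanent shares of future items at price $L$. We issue shares in proportion to welfare, and this converts about an $L/A$ fraction of her welfare into revenue. Once her remaining value is of order $L$ or less, we gradually lower her allocation. Hiding a unit of value in some round then lowers her allocation in \emph{earlier} rounds. Weights grow slowly, so roughly the previous $m$ units of her value were allocated at a comparable or higher rate. This supports a fee of about an $m/L$ fraction of her welfare. The two fractions meet at $L=\sqrt{mA}$.\\

\noindent\textbf{Technical Overview: Hiding the End.} A bidder can keep the value of her last active round, because a blind mechanism has already allocated it. If the mechanism cannot tell from her total when her activity ends, this unravels, and she must be left all of her welfare. We give bidders exponentially distributed active periods worth about $m$, so that $\STB\approx m\log k$. We hide the ends of these periods by deferring a random value of at most $L$ to a short final phase.

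Unraveling misses only the $m/L$ fraction of active bidders whose remaining value exceeds $L$. The difficulty is that the seller could allocate to these bidders alone. To prevent this, each active period ends in a cascade of ever shorter and higher bursts. A bidder in a burst can pose as one of the exceptional bidders, keep the difference, and leave. The revenue is then $O(L+(m/L)\cdot m\log k)$, which is the same tradeoff as in the mechanism.

\subsection{Related Work}

\paragraph{Limited liability.}
The closest work is~\cite{BSW21}. Besides its model, we use several of its ideas: allocation rates that grow with payments, the sale of permanent shares, spot checks of reported values, and the deviation in which a bidder with a spike of value imitates another type and leaves. Dynamic auctions with ex post individual rationality have mostly been studied with known priors~\cite{PPPR16,ADH16}. The non-clairvoyant mechanisms of~\cite{MLTZ20} restrict what the \emph{seller} knows about future distributions. Chassang and Kapon~\cite{CK22} use online optimization to approximate the VCG mechanism under limited liability without a prior. Their goal is efficiency, and their incentive guarantees are approximate.

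\paragraph{Strategic arms.}
Blind mechanisms have the timing of bandit problems with strategic arms~\cite{BMSW19,BCP24}, in which an arm is chosen and then decides how much of its reward to pass on. For stochastic rewards, the principal can earn essentially the second best mean in every round~\cite{BMSW19}. Our values are adversarial and our item is divisible.

\paragraph{Prior-free auctions.}
We set prices by random sampling~\cite{GHW01}, as does~\cite{BSW21}, and we use standard exponential weights~\cite{FS97}. Exponentially distributed values are also behind the logarithmic gap for money burning~\cite{HR08}, which suggested the first level of our hard instance. Section~\ref{sect:online} combines item prices with an entry fee, as in~\cite{Yao15}, and sells to the first bidder who beats a sample, as in~\cite{HKP04}.

\section{Model}

\subsection{Multiple bidder game}

Bidder $i\in[k]$ has a type $\vb_i\in[0,1]^T$ with total $V_i=|\vb_i|=\sum_t v_{i,t}$. A mechanism maps a profile of reports $\bb$ to fractions $r_{i,t}(\bb)\ge0$ with $\sum_i r_{i,t}(\bb)\le 1$, payments $x_{i,t}(\bb)\in[0,r_{i,t}(\bb)b_{i,t}]$, and final reimbursements $g_i(\bb)\ge 0$. It may be randomized.

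In round $t$, bidder $i$ receives her fraction and is then asked for $x_{i,t}$. She is unable to pay more than $r_{i,t}v_{i,t}$. If she does not pay, she \emph{leaves}: she keeps the current fraction, but gets no later items and no reimbursement. Her utility is the value she receives, minus her payments, plus her reimbursement.

\paragraph{Foresight.}
A mechanism is \emph{online} if $r_{i,t}$ and $x_{i,t}$ depend on $\bb$ only through the totals $|\bb_1|,\dots,|\bb_k|$ and the reports for rounds $1,\dots,t$. It is \emph{blind} if moreover $r_{i,t}$ depends only on the totals and the reports for rounds $1,\dots,t-1$. Such mechanisms are run by collecting totals at the start and collecting $b_{i,t}$ in round $t$. A blind mechanism can wait until it has allocated the item. A bidder whose reports become inconsistent with her total is treated as having left.

\paragraph{Strategies and solution concepts.}
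A mechanism is \emph{truthful} if, for each type of a bidder and all reports of the others, her expected utility is maximized by reporting her type and never leaving.\footnote{This is the notion of truthfulness for direct mechanisms in~\cite{BSW21}. A bidder who misreports and makes all payments collects the reimbursement for her report, as in~\cite[Appendix A.3]{BSW21}.} She therefore needs no beliefs about her future values, since she could not gain even by knowing them. An online mechanism is \emph{dominant-strategy} if this remains optimal against opponents who react to whatever the mechanism shows them.

\paragraph{Revenue and benchmarks.}
The revenue $\Rev(\vb)$ is the expected sum of payments minus reimbursements under truthful play. A mechanism is \emph{$\alpha$-competitive} if $\Rev(\vb)\ge\alpha\STB(\vb)-O_k(1)$ for all $T$ and $\vb$. Constants hidden by asymptotic notation without a subscript are absolute.

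\subsection{Incentive constraints}

Fix a bidder and the others' reports, and drop the index $i$. Let $u(\vb)$ be her utility under truthful play. For randomized mechanisms, $u$, $r_t$ and $x_t$ denote expectations in the inequalities below.

\begin{lemma}\label{lem:ic}
Every truthful mechanism satisfies
\begin{align}
u(\vb)&\ge u(\bb)+\sum_{t} r_t(\bb)(v_t-b_t) &&\text{if } b_t\le v_t \text{ for all } t,\label{eq:hide}\\
u(\vb)&\ge \sum_{t\le\tau} r_t(\bb)(v_t-b_t) &&\text{if } b_t\le v_t \text{ for all } t\le\tau,\label{eq:leave}
\end{align}
where $0\le\tau\le T$. Conversely, let $r$ be a deterministic and strictly positive allocation rule, and let $u$ be any function satisfying \eqref{eq:hide} and \eqref{eq:leave}. Then charging $r_t(\bb)b_t$ in each round and reimbursing $u(\bb)+1$ is truthful for this bidder.
\end{lemma}
\begin{proof}
Type $\vb$ can afford the payments of $\bb$ as long as $b_t\le v_t$. Imitating $\bb$ to the end gives \eqref{eq:hide}, and imitating it through round $\tau$ gives \eqref{eq:leave}.

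For the converse, truthful play yields $u(\vb)+1$. Since $r_t>0$, the bidder can pay in round $t$ only if $b_t\le v_t$. If she stays to the end, she gets at most $u(\vb)+1$ by \eqref{eq:hide}. If she leaves in round $\tau+1$, she gets at most $1$ in that round and at most $u(\vb)$ before it, by \eqref{eq:leave}.
\end{proof}

\begin{remark}\label{rem:unravel}
A blind mechanism must use the totals. If $r_t$ depends only on past rounds, apply \eqref{eq:hide} along the types $(v_1,\dots,v_t,0,\dots,0)$ for $t=0,\dots,T$. This gives $u(\vb)\ge\sum_t r_t(\vb)v_t$, so the revenue is at most zero.
\end{remark}

\subsection{Soliciting a price}

All of our mechanisms begin in the same way. Each bidder independently becomes a \emph{price-setter} or a \emph{player}, with equal probability. Price-setters receive nothing and pay nothing, so they have no reason to lie. Let $A$ be their largest reported total. If there are no price-setters, nothing is allocated.

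In the analysis we call the bidders with the two highest totals $1$ and $2$. Let $\G$ be the event that $1$ is a player and $2$ is a price-setter. Then $\Pr[\G]=1/4$, and on $\G$ we have $A=\STB\le V_1$. Whether or not $\G$ holds, $\min(A,V_i)\le\STB$ for every player $i$.

\section{Optimal mechanisms for selling without foresight}

\subsection{Exponential weights}

Fix a scale $m\ge2$, a cap $K>0$ and a dummy weight $D\ge1$. Let $w(y)=e^{\min(y,K)/m}$. For a player $i$ with reported total $B_i$, define
\[
y_{i,t}=\sum_{s<t}b_{i,s},\qquad Z_{i,t}=D+\sum_{\text{players } j\ne i}w(y_{j,t}),\qquad h_{i,t}=\frac{w(y_{i,t})}{w(y_{i,t})+Z_{i,t}}.
\]
Then $\sum_i h_{i,t}\le1$. Also, $Z_{i,t}$ is nondecreasing in $t$ and does not depend on $\bb_i$.

\paragraph{Reparametrization by value.}
We lay out the player's reported value on a line, so that round $t$ occupies the \emph{positions} $[y_{i,t},y_{i,t+1})$. For a position $y$ of round $t$, let
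\[
h_i(y)=\frac{w(y)}{w(y)+Z_{i,t}},\qquad q_i(y)=h_i(y)(1-h_i(y))\one[y<K].
\]
We extend both functions to $y<0$ using $Z_{i,1}$. When the player and the others' reports are fixed, we drop $i$ and write $h_t(\bb)$ and $h_\bb(y)$ to show the dependence on her report. The following facts are proved in Appendix~\ref{app:weights}.

\begin{lemma}\label{lem:weights}
Let $\Lambda(a)=\sum_i\int_0^{\min(a,B_i)}h_i(y)\,dy$.
\begin{enumerate}
\item[(a)] $\Lambda(a)\le2a$ for $0< a\le K$. If some $B_i\ge K$, then $\Lambda(K)\ge\frac12(K-m\ln(D+k))$.
\item[(b)] $h(y-a)\ge e^{-a/m}h(y)$ for $a\ge0$.
\item[(c)] For $L\in(0,\infty]$ and $p\le B$,
$\int_{-\infty}^p\big(q(y)+\frac mL h(y)\big)e^{-(p-y)/L}\,dy\ge m\,h(p^-)$.
\item[(d)] If $\bb\le\vb$ coordinatewise, then $h_\bb(y)\le h_\vb(y)$ for $y<|\bb|$.
\end{enumerate}
\end{lemma}

\subsection{An $\Omega(1/\sqrt{\log k})$-competitive mechanism}

Set $K=A$ and
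\[
D=10^6k^2,\qquad \eps=\frac1{\sqrt{2\ln(D+k)}},\qquad m=\eps^2A,\qquad L=\eps A,\qquad \delta=\frac1{24}.
\]
Note that $m/L=L/A=\eps$. If $m<2$, nothing is allocated. Otherwise, for $h\in[0,1]$, a position $y$ and a remaining value $z\ge0$, define
\[
\rho(h,y,z)=h-\delta h(1-h)\one[y<A]e^{-z/L},\qquad f(h,y,z)=\rho(h,y,z)-\delta\eps he^{-z/L}.
\]
Here $\rho$ is an allocation rate, and $f$ is what is left of it after a fee. Both are nondecreasing in all three arguments. A player who reports $\bb$, with total $B$, is treated as follows.

\begin{enumerate}
\item Her \emph{share} at position $y$ is
$\sigma_\bb(y)=\frac1{2A}\int_0^y h_\bb(a)\one[a<A,\ B-a\ge L]\,da$.
\item In round $t$ she receives $r_t(\bb)=\frac12(\rho_t(\bb)+\sigma_\bb(y_t))$, where
$\rho_t(\bb)=\rho(h_t,y_t,(B-y_t-1)^+)$. She pays $r_t(\bb)b_t$.
\item At the end she is reimbursed $u(\bb)+1$, where
\[
u(\bb)=\min\Big\{\frac{u_1(\bb)+u_2(\bb)}2,\ \frac{Bw(B)}D\Big\},
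\]
\[
u_1(\bb)=\int_{-\infty}^Bf(h_\bb(y),y,B-y)\,dy,\qquad
u_2(\bb)=\frac1{2A}\int_0^{\min(A,B)}h_\bb(y)(B-y-L)^+dy.
\]
\end{enumerate}

The term $Bw(B)/D$ only serves to limit the seller's loss when $A$ is far too high. The mechanism is blind and its rates are positive. It is feasible because the $\rho_t$ sum to at most $1$ over the players, and the shares sum to at most $\Lambda(A)/(2A)\le1$.

We first show that a player cannot gain by hiding value.

\begin{lemma}\label{lem:hide}
The function $(u_1+u_2)/2$ satisfies \eqref{eq:hide}.
\end{lemma}
\begin{proof}
Let $\bb\le\vb$ have totals $B$ and $V$. By Lemma~\ref{lem:weights}(d),
\[
u_2(\vb)-u_2(\bb)\ge\sigma_\bb(B)(V-B)\ge\sum_t\sigma_\bb(y_t)(v_t-b_t).
\]
It remains to show that $u_1(\vb)-u_1(\bb)\ge\sum_t\rho_t(\bb)(v_t-b_t)$. Each $\rho_t$ is nondecreasing in the report, since $h_t$, $y_t$ and $B-y_t$ are. So it suffices to treat the case where a single coordinate $b_t$ is raised by $\Delta$.

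This inserts an interval of length $\Delta$ at position $p=y_{t+1}$. Let $z=B-p$ and $h^*=w(p)/(w(p)+Z_t)$, so that $h_t\le h^*\le h_\bb(p^-)$. We consider three groups of positions.
\begin{itemize}
\item Positions from $p$ on move to the right, and keep their round and their remaining value. Their contribution to $u_1$ does not decrease.
\item The new positions contribute at least $\int_0^\Delta f(h^*,p,z+a)\,da$.
\item Positions before $p$ keep their value of $h$, and their remaining value grows by $\Delta$. By Lemma~\ref{lem:weights}(c), their contribution grows by
\begin{align*}
\delta(1-e^{-\Delta/L})\int_{-\infty}^p(q_\bb+\eps h_\bb)(y)\,e^{-(B-y)/L}dy
&\ge\delta(1-e^{-\Delta/L})e^{-z/L}mh^*\\
&=\int_0^\Delta\delta\eps h^*e^{-(z+a)/L}da.
\end{align*}
\end{itemize}
The last expression cancels the fee in the bound for the new positions. The total increase is therefore at least $\int_0^\Delta\rho(h^*,p,z+a)\,da$. This is at least $\Delta\rho_t(\bb)$, because $z\ge(B-y_t-1)^+$.
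\end{proof}

A player could also overstate her total, which raises her rate, and leave before this is detected. The next lemma shows that she loses more by hiding value than she gains from the higher rate. This is the reason for the factor $h(1-h)$ in $\rho$.

\begin{lemma}\label{lem:leave}
The function $(u_1+u_2)/2$ satisfies \eqref{eq:leave}.
\end{lemma}
\begin{proof}
Suppose that $b_t\le v_t$ for $t\le\tau$. Let $\cb\le\vb$ agree with $\bb$ through round $\tau$ and be zero afterwards. Define
\[
H(\vb)=\int_{-\infty}^{|\vb|}h_\vb,\qquad Q=\int_{-\infty}^{|\vb|}q_\vb,\qquad \Gamma=H(\vb)-\sum_th_t(\cb)(v_t-c_t).
\]
Lemma~\ref{lem:weights}(c) with $L=\infty$ gives $h_\vb\le Q/m$ everywhere. Hence
\begin{equation}\label{eq:u1}
u_1(\vb)\ge H(\vb)-\delta Q-\delta\eps L\cdot Q/m=H(\vb)-Q/12.
\end{equation}

We claim that $\Gamma\ge H(\cb)$ and $\Gamma\ge Q/6$. Among the positions of $\vb$, call the last $v_t-c_t$ units of each round $t$ \emph{hidden}. Call all others, including the negative ones, \emph{shown}. Let $\lambda(y)$ be the measure of the hidden positions before $y$, and let $t(y)$ be the round of $y$. Then
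\[
\Gamma=\int_{\text{shown}}h_\vb(y)\,dy+\int_{\text{hidden}}\big(h_\vb(y)-h_{t(y)}(\cb)\big)\,dy.
\]
Under $\cb$, round $t(y)$ starts at a position at most $y-\lambda(y)$, so the second integrand is nonnegative. The map $y\mapsto y-\lambda(y)$ sends the shown positions onto the positions of $\cb$, preserving measure and rounds. So the first integral is at least $H(\cb)$, which proves the first claim.

For the second claim, take a hidden position $y<A$ with $\lambda(y)\ge m/2$. Write $h=h_\vb(y)$ and $\eta=e^{-1/2}$. The player's weight under $\cb$ is at most $\eta w(y)$, so
\[
h-h_{t(y)}(\cb)\ge h-\frac{\eta h}{\eta h+1-h}\ge(1-\eta)h(1-h)\ge \frac{q_\vb(y)}3.
\]
Thus the integrand of $\Gamma$ is at least $q_\vb/3$ everywhere, except at hidden positions with $\lambda(y)<m/2$. These have measure at most $m/2$, and $q_\vb\le Q/m$, so they account for at most half of $Q$. Hence $\Gamma\ge Q/6$.

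For $t\le\tau$ we have $\rho_t(\bb)\le h_t(\cb)$. Averaging the two claims and using \eqref{eq:u1},
\[
\sum_{t\le\tau}\rho_t(\bb)(v_t-b_t)\le H(\vb)-\Gamma\le u_1(\vb)-\tfrac12H(\cb).
\]
For $y\le|\cb|$ we have $|\vb|-|\cb|\le(|\vb|-y-L)^++L$. With Lemma~\ref{lem:weights}(d), this gives
\[
\sum_{t\le\tau}\sigma_\bb(y_t)(v_t-b_t)\le\frac{|\vb|-|\cb|}{2A}\int_0^{\min(A,|\cb|)}h_\cb\le u_2(\vb)+\tfrac\eps2H(\cb).
\]
Adding the last two displays proves the lemma.
\end{proof}

\begin{theorem}\label{thm:mech}
This blind mechanism is truthful for every outcome of the sampling, and
\[
\Rev(\vb)\ge\frac{\eps}{2200}\STB(\vb)-O(k\log k).
\]
In particular, it is $\Omega(1/\sqrt{\log k})$-competitive.
\end{theorem}
\begin{proof}
Since $r_t(\bb)\le w(y_t)/D$ and $w$ is nondecreasing, the function $Bw(B)/D$ satisfies \eqref{eq:hide} and \eqref{eq:leave}. Both conditions are preserved under taking minima. Truthfulness now follows from Lemmas~\ref{lem:ic}, \ref{lem:hide} and~\ref{lem:leave}.

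Consider a truthful player with total $B$. Her payments sum to
\[
\frac12\int_0^B\big(\rho(h(y),y,B-y)+\sigma(y)\big)\,dy\ \pm\ O(\log k).
\]
Indeed, the integrand equals $2r_t$ throughout any round $t$ that lies above position $A$, and is within $O(1/m)$ of $2r_t$ in any round that lies below $A$. At most one round crosses $A$, and $A/m=O(\log k)$. Next, we have
\begin{align*}
\int_0^B\rho(h(y),y,B-y)\,dy-u_1&\ge\delta\eps\int_0^Bh(y)e^{-(B-y)/L}dy-\frac mD,\\
\int_0^B\sigma(y)\,dy-u_2&=\frac\eps2\int_0^{\min(A,B)}h(y)\one[B-y\ge L]\,dy.
\end{align*}
The first line uses $f\le e^{y/m}/D$ at negative positions, and the second follows by exchanging the order of integration. We use the first integral where $B-y<L$ and the second elsewhere. Her payments minus her reimbursement are then at least
\begin{equation}\label{eq:net}
\frac{\delta\eps}{2e}\int_0^{\min(A,B)}h(y)\,dy-\frac m{2D}-O(\log k).
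\end{equation}

On $\G$, Lemma~\ref{lem:weights}(a) gives $\Lambda(A)\ge A/4$. Summing \eqref{eq:net} over the players, the revenue is at least $(\eps/522-k/D)\STB-O(k\log k)$. This bound also holds when $m<2$, since then $\STB=O(\log k)$.

Outside $\G$, use \eqref{eq:net} if $B\ge m$, and use $u\le eB/D$ otherwise. The seller loses at most $3\min(B,m)/D+O(\log k)$ on each player, and $\min(B,m)\le\STB$. Altogether,
\[
\Rev(\vb)\ge\Big(\frac{\eps}{2088}-\frac{3k}D\Big)\STB(\vb)-O(k\log k).
\]
The theorem follows because $\eps\ge1/(3k)$.
\end{proof}

\subsection{Upper bound of $O(1/\sqrt{\log k})$}\label{sect:ub}

We now show that this ratio is optimal. Throughout, $k$ is sufficiently large. The hard distribution has two parameters, $\gamma$ and $L$, and we will reuse it in Section~\ref{sect:smallub}. The symbols $m$ and $L$ are redefined here, but play the same roles as above.

\paragraph{The distribution.}
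Let $J=\lceil\log_2k\rceil$, and let $\ell$ be any positive multiple of $8^J$. For $0\le j\le J$ set
\[
d_j=2^{j-J},\qquad \ell_j=8^{-j}\ell,\qquad m=d_0\ell.
\]
A random \emph{path} $p=(p_1,p_2,\dots)$ is built from consecutive \emph{levels}, starting with level $0$. Level $j$ consists of $N_j$ rounds of value $d_j$, where
\[
\Pr[N_j>s]=2^{-1-s/\ell_j}\qquad(s=0,1,2,\dots).
\]
In particular, a level is empty with probability $1/2$. After level $j<J$, a fair coin decides whether the path \emph{reaches} level $j+1$ or ends. It always ends after level $J$, and it is zero once it has ended. All these choices are independent.

The game has a \emph{main phase} of $T_0=\ell\lceil C_0\ln k\rceil$ rounds, for a large absolute constant $C_0$, and then a \emph{final phase} of $L/d_0$ rounds. Let $\Zs=\{0,d_0,\dots,L-d_0\}$. For $z\in\Zs$, let $[p,z]$ be the type that agrees with $p$ in the main phase, has value $d_0$ in the first $z/d_0$ rounds of the final phase, and is zero afterwards. The path \emph{overflows} if it is nonzero after round $T_0$; that part of it is discarded.

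Each bidder independently has type $[p,R]$, where $R\in\Zs$ is independent of $p$ and $\Pr[R=z]$ is proportional to $e^{-\gamma z}$. We use two settings, each with an associated number $\theta$:
\begin{align*}
\text{(I)}\quad&\gamma=0, &L&=m\lceil\sqrt{\ln k}\rceil, &\theta&=1/\sqrt{\ln k};\\
\text{(II)}\quad&\gamma=1/(8m), &L&=m\lceil8\ln\ln k\rceil, &\theta&=1/\ln k.
\end{align*}

Let $Y(t)=\sum_{s\ge t}p_s$. Suppose that round $t$ belongs to level $j$, and condition on the path before $t$. By memorylessness, the law of $Y(t)$ depends only on $j$. Let $Y_j$ have this law and be independent of $R$. The following estimates are proved in Appendix~\ref{app:dist}.

\begin{lemma}\label{lem:dist}
In both settings:
\begin{enumerate}
\item[(a)] $\Pr[R+Y_j=z]\le3\Pr[R=z]$ for $z\in\Zs$. In setting (I), the factor $3$ can be replaced by $1$.
\item[(b)] $\Pr[R+Y_j\ge L]=O(\theta4^{-j})$.
\item[(c)] $\E\big[|p|\cdot\one[p\text{ overflows}]\big]\le m/k$.
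\item[(d)] $\E[\STB]=\Omega(m\ln k)$.
\end{enumerate}
\end{lemma}

\paragraph{Charging welfare to utility.}
Fix a truthful blind mechanism, a bidder, and the other bidders' types. Let $p^j$ be $p$ with all levels above $j$ replaced by zeros, so that $p^{-1}=0$. Define
\[
U_j(z)=\E\big[u([p^j,z])\big].
\]
By Lemma~\ref{lem:ic}, this is nonnegative and nondecreasing in both $j$ and $z$.

Let $W_j$ be the expected value that the bidder receives in main-phase rounds of level $j$. We split it into three parts. The first comes from overflowing paths. For the other paths, $\bulk_j$ counts the rounds with $R+Y(t)<L$, and $\edge_j$ counts the rounds with $R+Y(t)\ge L$. The bulk is handled by the unraveling of Remark~\ref{rem:unravel}.

\begin{lemma}\label{lem:bulk}
$\displaystyle\bulk_j\le\sum_{z\in\Zs}\Pr[R+Y_j=z]\,\big(U_j(z)-U_{j-1}(z)\big)$.
\end{lemma}
\begin{proof}
Let $p_{<t}$ be $p$ with rounds $t,t+1,\dots$ replaced by zeros. If $t\le T_0$ is in level $j$, then \eqref{eq:hide} gives
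$u([p_{<t+1},z])-u([p_{<t},z])\ge d_j\,r_t([p_{<t},z])$.
Summing over these rounds and taking expectations,
\begin{equation}\label{eq:chain}
U_j(z)-U_{j-1}(z)\ge\E\sum_{t\le T_0\text{ in level }j}d_j\,r_t([p_{<t},z]).
\end{equation}
If $p$ does not overflow and $R+Y(t)=z\in\Zs$, then $[p,R]$ and $[p_{<t},z]$ have the same total and agree before round $t$. The mechanism is blind, so they receive the same $r_t$. Hence
\[
\bulk_j\le\sum_{z\in\Zs}\E\sum_{t\le T_0\text{ in level }j}\one[R+Y(t)=z]\,d_j\,r_t([p_{<t},z]).
\]
Given $p_{<t}$ and that $t$ is in level $j$, the indicator has mean $\Pr[R+Y_j=z]$. Now apply \eqref{eq:chain}.
\end{proof}

The edge is handled by the next burst.

\begin{lemma}\label{lem:edge}
For $j<J$, $\edge_j\le O(\theta4^{-j})\,U_{j+1}(0)$.
\end{lemma}
\begin{proof}
Condition on the levels below $j$ and on reaching level $j$. Let $\bar p$ be the sequence that follows these levels and then equals $d_j$ forever. Cut its constant part into blocks $s=0,1,\dots$ of $\ell_j$ rounds each. Define
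\[
M_s=\sup\Big\{\sum_{t\le\tau,\ t\text{ in block }s}d_j\,r_t(\bb)\ :\ \tau\le T_0,\ \bb\text{ agrees with }\bar p\text{ through round }\tau\Big\}.
\]
Block $s$ contributes to $\edge_j$ only if $N_j>s\ell_j$ and $R+Y(t)\ge L$ at its first round $t$. In that case it contributes at most $M_s$. So the conditional value of $\edge_j$ is at most
\begin{equation}\label{eq:edge}
\Pr[R+Y_j\ge L]\sum_s2^{-s-1}M_s.
\end{equation}

Let $\mathcal E_s$ be the event that $\lceil N_j/\ell_j\rceil=s$, level $j+1$ is reached, and $N_{j+1}>2\ell_j=16\ell_{j+1}$. These events are disjoint, and $\Pr[\mathcal E_s]=2^{-s-1}\cdot2^{-18}$. On $\mathcal E_s$, the path $p^{j+1}$ is at least $\bar p$ through the end of block $s$, and it equals $2d_j$ on all of block $s$. So this type can imitate any report in the definition of $M_s$ until round $\tau$ or the end of the block, whichever is earlier, and it has $d_j$ to spare in each round of the block. By \eqref{eq:leave}, $u([p^{j+1},0])\ge M_s$.

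The conditional mean of $u([p^{j+1},0])$ is therefore at least $2^{-18}\sum_s2^{-s-1}M_s$. Compare this with \eqref{eq:edge}, apply Lemma~\ref{lem:dist}(b), and remove the conditioning.
\end{proof}

From now on $W_j$, $\bulk_j$, $\edge_j$ and $U_j(z)$ are averaged over the other bidders' types and summed over all $k$ bidders. Lemmas~\ref{lem:bulk} and~\ref{lem:edge} remain valid. They charge the same utility twice, and the next lemma shows that the overlap is small.

\begin{lemma}\label{lem:combine}
Let $\bar U_{-1}\le\dots\le\bar U_J$ satisfy $U_j(0)\le\bar U_j\le\E[U_j(R)]$. Suppose that $\bulk_j\le\bar U_j-\bar U_{j-1}+\xi_j$ for $0\le j<J$, where $\xi_j\ge0$. Then
\[
\E[\Rev]\le O(\theta m\ln k+L)+\sum_j\xi_j.
\]
\end{lemma}
\begin{proof}
Revenue is welfare minus utility. The final phase has welfare at most $L$, and the bidders' expected total utility is at least $\bar U_J$. So $\E[\Rev]\le L+\sum_jW_j-\bar U_J$.

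Let $c_j=\min(W_j,\bar U_j-\bar U_{j-1})$ and $S=\bar U_J-\sum_{j=0}^Jc_j\ge0$. The quantity $\bar U_j-\sum_{a\le j}c_a$ is nondecreasing in $j$, so it is at most $S$. There is one item per round, so $c_a\le W_a\le d_aT_0=O(2^am\ln k)$. Hence
\[
\bar U_{j+1}\le S+O(2^jm\ln k).
\]
Let $o_j$ be the part of $W_j$ due to overflow. By Lemma~\ref{lem:dist}(c), $\sum_jo_j\le m$. For $j<J$, Lemma~\ref{lem:edge} gives
\[
W_j-c_j\le O(\theta4^{-j})\big(S+2^jm\ln k\big)+o_j+\xi_j.
\]
For the last level, $W_J\le k2^{-J}d_J\E[N_J]\le m$. Summing over the levels,
\[
\sum_jW_j-\bar U_J=\sum_j(W_j-c_j)-S\le(O(\theta)-1)S+O(\theta m\ln k)+2m+\sum_j\xi_j.
\]
For large $k$ the coefficient of $S$ is negative. Since $m\le L$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:ub}
If a truthful blind mechanism for $k$ bidders satisfies $\Rev(\vb)\ge\alpha\STB(\vb)-o_k(T)$ for all $\vb$, then $\alpha=O(1/\sqrt{\log k})$.
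\end{theorem}
\begin{proof}
Use setting (I), and let $\bar U_j=\E[U_j(R)]$. Lemmas~\ref{lem:bulk} and~\ref{lem:dist}(a) give $\bulk_j\le\bar U_j-\bar U_{j-1}$. By Lemma~\ref{lem:combine}, $\E[\Rev]=O(m\sqrt{\ln k})$, whereas $\E[\STB]=\Omega(m\ln k)$. For fixed $k$, both $m$ and $T$ are proportional to $\ell$. Letting $\ell\to\infty$ removes the additive term.
\end{proof}

Theorems~\ref{thm:mech} and~\ref{thm:ub} together prove Theorem~\ref{thm:i1}.

\begin{remark}
The types are independent, so the other bidders' types can be treated as coins of the mechanism. The bound therefore also holds if truthfulness is required only in expectation over the other bidders' types.
\end{remark}

\section{Selling with small reimbursements}

\subsection{An $\Omega(\log\log k/\log k)$-competitive mechanism}

With small reimbursements, bidders must receive their utility as the game goes on. We give away half of the item by exponential weights, and let the players use its value to buy shares of the other half, first come first served. Because weights grow slowly, about an $e^{-L/m}$ fraction of the welfare, or more, goes to players with remaining value at least $L$. This is enough to sell the shares at a price of order $L\approx m\log\log k$.

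We may assume that $k$ is large, by adding bidders of value zero. Let $\kappa=\ln(k+1)$ and
\[
K=A/2,\qquad D=1,\qquad m=\frac A{4\kappa},\qquad L=\frac m2\ln\kappa,\qquad\zeta=\frac1{kT}.
\]
If $m<2$, nothing is allocated. Otherwise, a fresh fair coin makes each round a \emph{check} round or a \emph{consumption} round.

\begin{enumerate}
\item In a check round, each player $i$ receives a fraction $\zeta$ and pays $\zeta b_{i,t}$. These payments, and nothing else, are reimbursed at the end.
\item The rates $h_{i,t}$ are computed from the \emph{checked reports} $c_{i,t}=b_{i,t}\one[t\text{ is a check round}]$.
\item In a consumption round, player $i$ receives $(h_{i,t}+\sigma_{i,t})/2$, where $\sigma_{i,t}$ is the amount of shares that she bought in earlier rounds.
\item There is one divisible unit of shares, priced at $L/4$. At the end of a consumption round, the players with $\sum_{s>t}b_{i,s}\ge L$ buy shares in a fixed order. Each spends all of $r_{i,t}b_{i,t}$, or buys whatever is left if that costs less.
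\end{enumerate}

\begin{theorem}\label{thm:smallmech}
This blind mechanism is truthful, reimburses at most $1$ in total, and is $\Omega(\log\log k/\log k)$-competitive.
\end{theorem}
\begin{proof}
\emph{Truthfulness.} Fix a player and the others' reports. Consider a relaxed game in which she is never removed, picks any $c_t\in[0,v_t]$ in each check round, and makes any purchase she can afford in each consumption round. Every deviation is matched or beaten by a strategy of this game. Let $\beta_t$ be the amount of shares she buys in round $t$, and let $V_{>t}=\sum_{s>t}v_s$. Future coins are independent of $\beta_t$, so her expected utility is
\begin{equation}\label{eq:relaxed}
\E\Big[\zeta\sum_{\text{check }t}v_t+\frac12\sum_{\text{consumption }t}h_tv_t+\frac14\sum_t\beta_t(V_{>t}-L)\Big].
\end{equation}
We show that truthful play maximizes the bracket for each outcome of the coins. It maximizes every $c_t$, so it maximizes her own $h_t$ and minimizes that of every other player.

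It remains to treat the last sum. Compare the truthful run with any other run, one purchase at a time, over the rounds with $V_{>t}\ge L$. Until one of the runs sells out, induction shows that in the truthful run she holds at least as many shares, and every opponent holds at most as many. Consider the first purchase after which one of the runs is sold out. She still holds at least as many shares in the truthful run. If the other run is sold out, her holding there is now final. If only the truthful run is sold out, her opponents still hold at least as much in the other run, so her holding there can never exceed her truthful one.

Thus truthful play maximizes $\sum_{s\le t}\beta_s$ for every $t$ with $V_{>t}\ge L$, and it buys nothing afterwards. Since $V_{>t}-L$ is nonincreasing, summation by parts shows that it maximizes the last sum in \eqref{eq:relaxed}.

\emph{Revenue.} The revenue is never negative, so we condition on $\G$. Let
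\[
a_t=\sum_{\text{players }i}h_{i,t}v_{i,t}\one\Big[\sum_{s>t}v_{i,s}\ge L\Big].
\]
The revenue is at least $\min\{L/4,\frac12\sum_{\text{consumption }t}a_t\}$. Truncate the sequence $(a_t)$ at the moment its running sum reaches $L/2$. Each truncated term is determined before the coin of its round. So the expected revenue is at least $\frac14\E[\min(L/2,\sum_ta_t)]$.

By symmetry, $|\cb_1|\ge V_1/2\ge K$ with probability at least $1/2$. In that case $\Lambda(K)\ge A/8$. Every position of $\cb_i$ below $|\cb_i|-L-1$ lies in a round in which $i$ is counted in $a_t$. Also $h_{i,t}\ge h_i(y)/2$ for every position $y$ of round $t$. By parts (b) and (a) of Lemma~\ref{lem:weights},
\[
\sum_ta_t\ge\frac12\sum_i\int_0^{(|\cb_i|-L-1)^+}\!\!h_i
\ \ge\ \frac{e^{-(L+1)/m}}2\big(\Lambda(K)-\Lambda(L+1)\big)
\ \ge\ \frac{A/8-2(L+1)}{4\sqrt\kappa}.
\]
For large $k$ this exceeds $L/2=A\ln\kappa/(16\kappa)$. So the expected revenue on $\G$ is at least $L/16$, unless $m<2$, in which case $\STB=O(\log k)$. The competitive ratio is at least $\ln\kappa/(512\kappa)$.
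\end{proof}

\subsection{Upper bound of $O(\log\log k/\log k)$}\label{sect:smallub}

Small reimbursements make one more deviation effective. A bidder can overstate the value she has deferred, and then skip the final phase.

\begin{theorem}\label{thm:smallub}
If a truthful blind mechanism for $k$ bidders has reimbursements of size $o_k(T)$ and satisfies $\Rev(\vb)\ge\alpha\STB(\vb)-o_k(T)$ for all $\vb$, then $\alpha=O(\log\log k/\log k)$.
\end{theorem}
\begin{proof}
Use setting (II), and let $\bar U_j=U_j(0)$. Fix a bidder and the others' types. Let $\phi(p,z)\ge0$ be the expected value that type $[p,z]$ receives in the final phase, plus its expected reimbursement. Type $[p,0]$ can imitate $[p,z]$ during the main phase and then leave, so
\[
u([p,0])\ge u([p,z])-\phi(p,z).
\]
Apply this to $p^j$, and recall that $u([p^{j-1},z])\ge u([p^{j-1},0])$. We get
\[
u([p^j,z])-u([p^{j-1},z])\le u([p^j,0])-u([p^{j-1},0])+\phi(p^j,z)\one[p\text{ reaches level }j],
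\]
since both sides vanish when $p$ does not reach level $j$. Now take expectations and sum over the bidders. Lemmas~\ref{lem:bulk} and~\ref{lem:dist}(a) give $\bulk_j\le\bar U_j-\bar U_{j-1}+\xi_j$, where
\[
\xi_j=3\sum_{\text{bidders}}\E\big[\phi(p^j,R)\one[p\text{ reaches level }j]\big]
\le6\sum_{\text{bidders}}\E\big[\phi(p,R)\one[p\text{ ends after level }j]\big].
\]
The inequality holds because a path that reaches level $j$ ends there with probability at least $1/2$, independently of $p^j$ and $R$.

The final phase has welfare at most $L$, so $\sum_j\xi_j\le6L+o_k(T)$. Lemma~\ref{lem:combine} gives $\E[\Rev]\le O(m\ln\ln k)+o_k(T)$. Compare with Lemma~\ref{lem:dist}(d) and let $\ell\to\infty$.
\end{proof}

Theorems~\ref{thm:smallmech} and~\ref{thm:smallub} together prove Theorem~\ref{thm:i2}.

\section{Selling with one round of foresight}\label{sect:online}

The upper bounds use blindness only in Lemma~\ref{lem:bulk}. We now show that it is essential. The players are placed in a fixed order. All comparisons of bids or totals, including the choice of bidders $1$ and $2$, break ties by a fixed priority. Each bidder is shown only her own allocations and bills.

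\begin{enumerate}
\item Let $\pi_t$ be the highest bid of a price-setter in round $t$. The first player whose bid beats $\pi_t$ \emph{wins} the round and receives half of the item. She pays $\pi_t/2$, except as stated in step~3.
\item The first player whose total beats $A$ is the \emph{holder}. For her reports, let $y_t=\sum_{s<t}b_s$, and let $a_t$ be the sum of $(b_s-\pi_s)/2$ over the rounds $s<t$ that she won. Let $\tau\le T+1$ be the first time with $y_\tau+2a_\tau\ge A$.
\item In each round $t<\tau$, the holder receives an extra fraction $1/(2T)$, and pays her reported value for everything she receives. From round $\tau$ on, she receives the other half of the item for free.
\item Every player who has not left is reimbursed $1$. If she is the holder, she gets a further $(y_\tau+2a_\tau-A)/2\le1$.
\end{enumerate}

\begin{theorem}\label{thm:online}
This online mechanism is dominant-strategy and $(1/32)$-competitive.
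\end{theorem}
\begin{proof}
\emph{Dominance.} Fix a player with total $V$. Nothing she does affects what the price-setters or the earlier players observe, and later players do not affect her. Whatever strategies they use, we may therefore treat as fixed the price $A$, the prices $\pi_t$, the rounds not won by earlier players, and whether she can become the holder. Let $S$ be the sum of $(v_t-\pi_t)^+/2$ over the rounds not won by earlier players.

If she is not the holder, she gets at most $S+1$, with equality under truthful bidding. (Leaving saves at most $1/2$ and forfeits $1$.) Suppose that she is the holder. Before $\tau$ she can pay only if $b_t\le v_t$. If she leaves before $\tau$, she gets at most $S+1/2$ from the rounds she wins and at most $1/2$ from the extra fractions. If she reaches $\tau$, leaving later does not help. She then gets at most $S-a_\tau$ from the rounds she wins, and at most $(V-y_\tau)/2$ from the extra fractions and the free half. Her utility is at most
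\[
S-a_\tau+\frac{V-y_\tau}2+1+\frac{y_\tau+2a_\tau-A}2=S+1+\frac{V-A}2,
\]
with equality for a truthful holder. Hence truthful play is optimal whether or not $V$ beats $A$.

\emph{Revenue.} Call round $t$ \emph{early} if $\sum_{s<t}v_{1,s}<V_2/2$. Bidder $1$'s value for the early rounds is between $V_2/2$ and $V_2/2+1$. Let $S'\le V_2/4+1/2$ be the sum of $(v_{1,t}-\pi_t)/2$ over the early rounds that she wins. On $\G$ she is the holder and $A=V_2$. If $\tau$ is early then $a_\tau\ge A/4$, and otherwise $a_\tau\ge S'$. So total payments are at least
\[
\sum_{\text{rounds with a winner}}\frac{\pi_t}2+S'\one[\G]-\frac12.
\]
Fix an early round $t$. Suppose that bidder $1$ has the highest value in it. With probability at least $1/8$, $\G$ holds and the runner-up of round $t$ is a price-setter. Then she wins, and the round contributes $v_{1,t}/2$ to the expression above. Suppose instead that another bidder has the highest value. With probability $1/4$, that bidder is a player and the runner-up is a price-setter. Then the round contributes at least $\pi_t/2\ge v_{1,t}/2$. Summing over the early rounds and subtracting reimbursements gives $\Rev\ge V_2/32-O(k)$.
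\end{proof}

\appendix

\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:weights}}\label{app:weights}

(a) Let $\Phi_t=D+\sum_iw(y_{i,t})$. Since $m\ge2$, we have $\Phi_t\le\Phi_{t+1}\le2\Phi_t$. Consider the contribution of round $t$ to $\Lambda(K)$. The numerators $w(y)$ integrate to $m(\Phi_{t+1}-\Phi_t)$ in total over the players, and every denominator lies in $[\Phi_t,\Phi_{t+1}]$. So the contribution is within a factor $2$ of $m\ln(\Phi_{t+1}/\Phi_t)$, and $\Lambda(K)$ is within a factor $2$ of $m\ln(\Phi_{T+1}/\Phi_1)$.

The ratio $\Phi_{T+1}/\Phi_1$ is at most $e^{K/m}$. If some $B_i\ge K$, it is at least $e^{K/m}/(D+k)$. This proves both bounds on $\Lambda(K)$. For $a<K$, lowering the cap to $a$ can only increase $h_i(y)$ for $y<a$, so $\Lambda(a)\le2a$.

(b, c) Apart from finitely many points, $h'=q/m\le h/m$. Since $Z_t$ is nondecreasing, all jumps of $h$ are downward. So $h(y)e^{-y/m}$ is nonincreasing, which is (b). The function $m\,h(y)e^{-(p-y)/L}$ tends to zero as $y\to-\infty$, jumps only downward, and has the integrand in (c) as its derivative. Integrating up to $p$ gives (c).

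(d) Each position is reached under $\vb$ no later than under $\bb$, and $Z_t$ is nondecreasing. \qed

\subsection{Proof of Lemma~\ref{lem:dist}}\label{app:dist}

Let $X_0,X_1,\dots$ be independent positive integer variables with $\Pr[X_a>n]=2^{-n}$. The number of rounds left in level $j$, counting the current one, exceeds $s$ with probability $2^{-s/\ell_j}$. So this number and $N_j$ are both stochastically dominated by $\ell_jX_0$. As $N_j=0$ with probability $1/2$, we also have $\E[N_j]\le\ell_j$.

Put $m_j=d_j\ell_j=4^{-j}m$. Each of $Y_j/m_j$, $|p|/m$, and the duration of $p$ divided by $\ell$ is stochastically dominated by $X=\sum_{a\ge0}4^{-a}X_a$. By convexity,
\begin{equation}\label{eq:mgf}
\E[e^{X/4}]\le\E[e^{X_0/3}]<3.
\end{equation}

(a) For $z\in\Zs$ we have $\Pr[R+Y_j=z]\le\E[e^{\gamma Y_j}]\Pr[R=z]$. The factor is $1$ when $\gamma=0$, and it is at most $3$ in setting (II) by \eqref{eq:mgf}.

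(b) In both settings $\Pr[R=L-d_0]=O(\theta d_0/m)$. In setting (I) this is immediate. In setting (II), the normalizing sum is $\Omega(m/d_0)$ and $e^{-\gamma(L-d_0)}=O(1/\ln k)$. Given $Y_j$, at most $Y_j/d_0$ values of $R$ satisfy $R+Y_j\ge L$, and each has probability at most $e^{\gamma Y_j}\Pr[R=L-d_0]$. Using \eqref{eq:mgf} and $\gamma\le1/(8m)$,
\[
\Pr[R+Y_j\ge L]\le O(\theta/m)\,\E[Y_je^{\gamma Y_j}]=O(\theta m_j/m)=O(\theta4^{-j}).
\]

(c) By \eqref{eq:mgf}, the path overflows with probability at most $3k^{-C_0/4}$, and $\E[|p|^2]=O(m^2)$. The claim follows from the Cauchy--Schwarz inequality when $C_0$ is large.

(d) Each bidder independently has $N_0>\ell\lfloor\log_2k\rfloor$ with probability at least $1/(2k)$. With probability bounded below by an absolute constant, this happens to at least two bidders. Both then have total value at least $m\lfloor\log_2k\rfloor$. \qed

\end{document}
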